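\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\NT}{N_{\text{T}}}
\newcommand{\NR}{N_{\text{R}}}
\newcommand{\NI}{N_{\text{I}}}
\newcommand{\Hm}{{\sf H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hF}{{}_{1}{\sf F}_{1}}
\newcommand{\eqd}{\stackrel{\text{d}}{=}}

\title{Exact {\sf ZF} Analysis in Rank-$1$ LoS Rician Fading\\ by a Single Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Siriteanu \emph{et al.}\ for the
moment generating function (m.g.f.) of the signal-to-noise ratio ({\sf SNR})
of zero-forcing detection ({\sf ZF}) under transmit-correlated Rician fading
with a rank-$1$ line-of-sight (LoS) component. The difficult step is to find
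the distribution of the distance from the LoS direction to the interference
subspace. Earlier proofs do this through a QR decomposition and a Haar-measure
argument, or through the noncentral distribution of Hotelling's $T^2$.
We instead reflect the receive space so that the LoS direction trades places
with the only whitened interfering column that has nonzero mean. The squared
distance then becomes the fraction of the energy of one Gaussian vector that
falls outside an independent subspace containing its mean, and its distribution
can be read off. The proof covers all $\NR\ge\NT\ge2$, all nonsingular transmit
correlations, and all LoS components of rank at most $1$.
\end{abstract}

\section{Introduction}

\subsection{Background, Motivation, and Scope}

In multiple input/multiple output (MIMO) spatial multiplexing, the outage
probability and ergodic capacity of a {\sf ZF} stream are determined by the
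distribution of its {\sf SNR}. Under transmit-correlated Rayleigh fading this
is a gamma distribution~\cite{gore,kiessling}. The case in which only the
intended stream has a LoS component was solved in~\cite{rician_rayleigh}.
Siriteanu, Takemura, Koutschan, Kuriki, Richards, and Shin then allowed a LoS
component on every stream, provided that the channel mean has rank~$1$.
Their principal result~\cite[Theorem~2]{source} expresses the {\sf SNR}
m.g.f.\ as a Poisson-weighted series of confluent hypergeometric functions.
All the performance series and differential equations in~\cite{source} derive
from it. This paper is concerned only with the proof of that result.

\subsection{Limitations of Previous Proofs}
\label{sec:previous}

Conditioning on the interfering columns of the channel matrix reduces the
problem to one scalar, namely the squared distance $\beta$ from the unit LoS
vector to the span of those columns. This span is not uniformly distributed,
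because it leans toward the LoS vector. We know of two treatments of $\beta$:
\begin{itemize}
\item In~\cite{source}, row and column transformations and a QR decomposition
lead to a factorization $\beta=\beta_1\beta_2$. One lemma finds the
distribution of $\beta_1$. Another extends the QR factor to a square unitary
matrix and uses Haar measure to find the distribution of $\beta_2$ and to prove
independence. The two factors are then recombined through their moments.
\item Siriteanu, Kuriki, Richards, and Takemura~\cite[Sec.~4.2]{schur} gave a
second proof, for real matrices. It is the simplest earlier proof known to us.
It obtains the noncentral beta distribution of $\beta$ from known results on
Hotelling's $T^2$. The main work is thereby passed to the noncentral $T^2$
theorem, whose standard proof uses a random rotation and the distribution of a
Schur complement in a Wishart matrix~\cite[Ch.~5]{anderson}.
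\end{itemize}
The same noncentral beta distribution is familiar in radar as that of the loss
factor under signal mismatch~\cite{kelly}.

\subsection{Approach and Contribution}

After whitening, the interference subspace is spanned by one Gaussian vector
$\mb g$, whose mean is parallel to the LoS vector $\mb a$, and by the columns of
a zero-mean white matrix $\mb W$. A reflection that interchanges the directions
of $\mb a$ and $\mb g$ does not affect the distribution of $\mb W$.
Hence we may measure the distance from $\mb g/\|\mb g\|$ to the span of
$(\mb a\;\,\mb W)$, instead of that from $\mb a$ to the span of
$(\mb g\;\,\mb W)$. The new subspace is independent of $\mb g$ and contains its
mean, which makes the distribution of $\beta$ immediate.

Our contribution is this step, which replaces both treatments above. The
theorem itself is due to~\cite{source}, and our whitening and conditioning steps
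follow~\cite{kiessling,rician_rayleigh,source,schur}. The idea of the exchange
has a classical precursor in the zero-mean case: a fixed line and a uniformly
random subspace may be traded for a uniformly random line and a fixed subspace.
That argument goes back at least to Hotelling~\cite{hotelling}; see
also~\cite{langsrud,duality}. Data-dependent rotations were used systematically
by Wijsman~\cite{wijsman}. We have not found in the literature the exchange with
a nonzero-mean column that is used here.

\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:analysis} proves the
theorem. Section~\ref{sec:comparison} compares the proof with its predecessors.
The Appendix proves, for completeness, a textbook lemma on Gaussian vectors.

\subsection{Notation}
\label{sec:notation}

\begin{itemize}
\item Vectors and matrices are boldface, $\cdot^{\Hm}$ is the conjugate
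transpose, and $\eqd$ means equality in distribution.
\item $d(\mb x;\mb A)$ is the Euclidean distance from $\mb x$ to the column span
of $\mb A$. For $\mb A=(\mb g\;\,\mb W)$ we write $d(\mb x;\mb g,\mb W)$.
\item $\CN(\mb m,\mb I)$ is the circularly-symmetric complex Gaussian
distribution with mean $\mb m$ and identity covariance. A random matrix is
\emph{white} if its entries are independent $\CN(0,1)$. Multiplication by a
fixed unitary matrix, on either side, preserves whiteness.
\item ${\sf \Gamma}(p)$ is the gamma distribution with shape $p$ and unit scale.
Its m.g.f.\ is $(1-t)^{-p}$. If $X\sim{\sf \Gamma}(p)$ and
$Y\sim{\sf \Gamma}(q)$ are independent, then $X/(X+Y)$ has the beta distribution
${\sf B}(p,q)$.
\item With $(p)_m=p(p+1)\cdots(p+m-1)$, the $m$th moment of ${\sf B}(p,q)$ is
$(p)_m/(p+q)_m$. Thus the m.g.f.\ of ${\sf B}(p,q)$ is
$\hF(p;p+q;z)=\sum_{m\ge0}\frac{(p)_m}{(p+q)_m}\frac{z^m}{m!}$.
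\item $\pi_n(\lambda)=e^{-\lambda}\lambda^n/n!$, $n\ge0$, are the Poisson
weights, with $0^0=1$.
\end{itemize}

\section{Model and Assumptions}
\label{sec:model}

\subsection{Fading Model and {\sf ZF} {\sf SNR}}

Let $\NR\ge\NT\ge2$ be the numbers of receive and transmit antennas, and put
$\NI=\NT-1$ and $N=\NR-\NI$. As in~\cite{source}, the $\NR\times\NT$ channel
matrix is
\begin{equation}
\label{eq:model}
\mb H=\mb a\mb b^{\Hm}+\mb H_{\text w}\mb R^{1/2},\qquad \|\mb a\|=1,
\end{equation}
where $\mb H_{\text w}$ is white, $\mb a$ and $\mb b$ are deterministic, and
$\mb R$ is positive definite. The Rician $K$-factor is absorbed into $\mb b$ and
$\mb R$; the latter is denoted $\mb R_{\text{T},K}$ in~\cite{source}. We put no
restriction on $\mb b$ and no normalization on $\mb R$.

Write $\mb H=(\mb h_1\;\,\mb H_2)$, where $\mb h_1$ is the column of the
intended stream. Since $\mb H$ has a density, it has full column rank almost
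surely. For transmit {\sf SNR} $\Gamma_{\text s}>0$, the {\sf ZF} {\sf SNR} of
Stream~1 is
\begin{equation}
\label{eq:snr}
\gamma_1=\frac{\Gamma_{\text s}}{[(\mb H^{\Hm}\mb H)^{-1}]_{1,1}}
=\Gamma_{\text s}\,d^2(\mb h_1;\mb H_2),
\end{equation}
where the second form is the block-inverse formula.

\subsection{Partitioning and Parameters}

Partition $\mb b$ and $\mb R$ in the same way as $\mb H$, and define $\mb r$ and
$\sigma>0$ by
\[
\mb b=\begin{pmatrix}b_1\\ \widetilde{\mb b}\end{pmatrix},\quad
\mb R=\begin{pmatrix}r_{11}&\mb r_{21}^{\Hm}\\ \mb r_{21}&\mb R_{22}\end{pmatrix},\quad
\mb r=\mb R_{22}^{-1}\mb r_{21},\quad
\sigma^2=r_{11}-\mb r_{21}^{\Hm}\mb r=\frac{1}{[\mb R^{-1}]_{1,1}}.
\]
With $\mu=(b_1^*-\widetilde{\mb b}^{\Hm}\mb r)/\sigma$, the three parameters
of~\cite{source} are
\begin{equation}
\label{eq:parameters}
\Gamma_1=\Gamma_{\text s}\sigma^2,\qquad x_1=|\mu|^2,\qquad
x_2=\widetilde{\mb b}^{\Hm}\mb R_{22}^{-1}\widetilde{\mb b}.
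\end{equation}

\section{Exact Analysis of the {\sf ZF} {\sf SNR}}
\label{sec:analysis}

\subsection{Column Transformation That Whitens the Channel}

Choose a unitary $\NI\times\NI$ matrix $\mb V$ with
$\widetilde{\mb b}^{\Hm}\mb R_{22}^{-1/2}\mb V=(\sqrt{x_2}\;\,0\;\cdots\;0)$.
This is possible because the two row vectors have the same norm. Direct
multiplication shows that
\[
\mb T=\begin{pmatrix}1/\sigma&\mb 0\\ -\mb r/\sigma&\mb R_{22}^{-1/2}\mb V\end{pmatrix}
\quad\text{satisfies}\quad
\mb T^{\Hm}\mb R\mb T=\mb I,\qquad
\mb b^{\Hm}\mb T=(\mu\;\,\sqrt{x_2}\;\,0\;\cdots\;0).
\]
So $\mb R^{1/2}\mb T$ is unitary, and~\eqref{eq:model} gives
$\mb H\mb T=(\mb f\;\,\mb g\;\,\mb W)$ with independent blocks
\begin{equation}
\label{eq:blocks}
\mb f\sim\CN(\mu\mb a,\mb I),\qquad
\mb g\sim\CN(\sqrt{x_2}\,\mb a,\mb I),\qquad
\mb W\text{ white, of size }\NR\times(\NT-2).
\end{equation}
For $\NT=2$ the block $\mb W$ has no columns, and all that follows applies
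unchanged. Now $(\mb g\;\,\mb W)$ has the same span as $\mb H_2$, and
$\mb h_1=\sigma\mb f+\mb H_2\mb r$. Therefore~\eqref{eq:snr} becomes
\begin{equation}
\label{eq:white}
\gamma_1=\Gamma_1\,d^2(\mb f;\mb g,\mb W).
\end{equation}

\subsection{M.G.F.\ of the Conditioned {\sf SNR}}

We need the following standard description of the noncentral chi-square
distribution.

\begin{lemma}
\label{lem:gauss}
Let $\mb y\sim\CN(\mb m,\mb I)$, let $\mb P$ be a fixed orthogonal projector of
rank $k\ge1$, and put $\lambda=\|\mb P\mb m\|^2$. Then $\mb P\mb y$ and
$(\mb I-\mb P)\mb y$ are independent and, for $t<1$,
\begin{equation}
\label{eq:gauss}
\E\{e^{t\|\mb P\mb y\|^2}\}
=\frac{1}{(1-t)^{k}}\exp\Big(\frac{\lambda t}{1-t}\Big)
=\sum_{n=0}^{\infty}\frac{\pi_n(\lambda)}{(1-t)^{k+n}}.
\end{equation}
Thus $\|\mb P\mb y\|^2$ is a mixture of the distributions ${\sf \Gamma}(k+n)$
with weights $\pi_n(\lambda)$.
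\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Condition on $(\mb g,\mb W)$. Apply Lemma~\ref{lem:gauss} to $\mb f$ and to the
rank-$N$ projector onto the orthogonal complement of the span of
$(\mb g\;\,\mb W)$. By~\eqref{eq:blocks} and~\eqref{eq:white}, for
$s<1/\Gamma_1$,
\begin{equation}
\label{eq:conditional}
\E\{e^{s\gamma_1}\mid\mb g,\mb W\}
=\frac{1}{(1-\Gamma_1s)^N}\exp\Big(\frac{\Gamma_1s}{1-\Gamma_1s}\,x_1\beta\Big),
\qquad \beta=d^2(\mb a;\mb g,\mb W).
\end{equation}

\subsection{Reflection That Exchanges the LoS and Interferer Directions}

\begin{lemma}
\label{lem:exchange}
For fixed unit vectors $\mb u,\mb v$ and a white matrix $\mb W$,
\[
d(\mb u;\mb v,\mb W)\eqd d(\mb v;\mb u,\mb W).
\]
\end{lemma}

\begin{IEEEproof}
Neither side changes when $\mb v$ is multiplied by a scalar of modulus $1$, so
we may assume that $\mb u^{\Hm}\mb v$ is real. Then $\mb u+\mb v$ and
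$\mb u-\mb v$ are orthogonal. Let $\mb U$ be the unitary reflection that negates
$\mb u-\mb v$ and fixes every vector orthogonal to it. Then $\mb U\mb u=\mb v$,
$\mb U\mb v=\mb u$, and $\mb U\mb W\eqd\mb W$. As $\mb U$ preserves distances,
\[
d(\mb u;\mb v,\mb W)=d(\mb v;\mb u,\mb U\mb W)\eqd d(\mb v;\mb u,\mb W).
\]
\end{IEEEproof}

\begin{lemma}
\label{lem:beta}
The distribution of $\beta$ is the mixture of the distributions
${\sf B}(N,\NI+n)$ with weights $\pi_n(x_2)$.
\end{lemma}

\begin{IEEEproof}
Let $\mb P$ be the orthogonal projector onto the span of $(\mb a\;\,\mb W)$.
Its rank is $\NI$ almost surely, because the $\NT-2$ columns of $\mb W$ are
independent and have densities. The vector $\mb g$ is independent of $\mb W$ and
almost surely nonzero. So we may condition on $\mb g$ and apply
Lemma~\ref{lem:exchange} with $\mb u=\mb a$ and $\mb v=\mb g/\|\mb g\|$, which
gives
\begin{equation}
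\label{eq:ratio}
\beta\eqd\frac{d^2(\mb g;\mb a,\mb W)}{\|\mb g\|^2}=\frac{X}{X+Y},\qquad
X=\|(\mb I-\mb P)\mb g\|^2,\quad Y=\|\mb P\mb g\|^2 .
\end{equation}
In the last ratio, condition on $\mb W$ instead. The mean $\sqrt{x_2}\,\mb a$ of
$\mb g$ lies in the range of $\mb P$. By Lemma~\ref{lem:gauss}, $X$ and $Y$ are
then independent, $X\sim{\sf \Gamma}(N)$, and $Y$ is the mixture of the
${\sf \Gamma}(\NI+n)$ with weights $\pi_n(x_2)$. Hence $X/(X+Y)$ has the stated
distribution given $\mb W$, and so also unconditionally.
\end{IEEEproof}

\subsection{Principal Result: Exact M.G.F.\ of the Unconditioned {\sf SNR}}

\begin{theorem}[{\cite[Theorem~2]{source}}]
\label{thm:main}
For the channel~\eqref{eq:model}, with $\Gamma_1$, $x_1$, $x_2$ as
in~\eqref{eq:parameters}, and for every $s<1/\Gamma_1$,
\begin{equation}
\label{eq:main}
\E\{e^{s\gamma_1}\}=\frac{1}{(1-\Gamma_1s)^N}
\sum_{n=0}^{\infty}\frac{e^{-x_2}x_2^{\,n}}{n!}\;
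\hF\Big(N;\,\NR+n;\,\frac{\Gamma_1s}{1-\Gamma_1s}\,x_1\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $N+\NI=\NR$, Lemma~\ref{lem:beta} gives
$\E\{e^{z\beta}\}=\sum_{n\ge0}\pi_n(x_2)\,\hF(N;\NR+n;z)$ for all real $z$.
Take expectations in~\eqref{eq:conditional} and set
$z=x_1\Gamma_1s/(1-\Gamma_1s)$.
\end{IEEEproof}

\begin{remark}
Because $|\hF(N;\NR+n;z)|\le e^{|z|}$, the series in~\eqref{eq:main} converges
locally uniformly on the half-plane $\operatorname{Re}s<1/\Gamma_1$. Both sides
are analytic there, so~\eqref{eq:main} holds on the whole half-plane. The cases
$x_1=0$, $x_2=0$, $\NT=2$, and $\NR=\NT$ have required no separate treatment.
\end{remark}

\section{Comparison with Previous Proofs}
\label{sec:comparison}

All three proofs condition on the interferers at the start and recognize $\hF$
at the end. They differ in how they determine the distribution of $\beta$.

Relative to~\cite{source}, the single identity~\eqref{eq:ratio} replaces the row
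transformation, the QR decomposition, the factorization $\beta=\beta_1\beta_2$,
the lemmas on the two factors, and the recombination of their moments.

To compare with~\cite{schur}, we spell out the link with Hotelling's statistic
in our notation. Rotate the receive space so that $\mb a$ is the first
coordinate vector. Split $(\mb g\;\,\mb W)$ into its first row $\mb c^{\Hm}$ and
the white matrix $\mb Z$ of its remaining rows. The rank-$1$ inversion formula
gives
\begin{equation}
\label{eq:hotelling}
\beta=1-\mb c^{\Hm}(\mb c\mb c^{\Hm}+\mb Z^{\Hm}\mb Z)^{-1}\mb c=\frac{1}{1+q},
\qquad q=\mb c^{\Hm}(\mb Z^{\Hm}\mb Z)^{-1}\mb c,
\end{equation}
and $q$ is a scaled noncentral $T^2$ statistic. The standard derivation of its
distribution makes a further rotation, which depends on $\mb c$. It then
identifies $\|\mb c\|^2/q$ with a Schur complement in a Wishart matrix, and
finds the distribution of that complement. Only after these steps does one reach
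a ratio of independent chi-square variables.

Section~\ref{sec:analysis} reaches the same ratio with one reflection. It
inverts no random matrix after the definition~\eqref{eq:snr} and uses no Wishart
distribution. Indeed, the implication now runs the other way:
\eqref{eq:ratio} and~\eqref{eq:hotelling} give $q\eqd Y/X$, which is the complex
noncentral $T^2$ theorem.

\begin{remark}
The proof also applies to real matrices with $\mathcal N(0,1)$ white entries.
Lemma~\ref{lem:exchange} is unchanged, and in~\eqref{eq:gauss} the triple
$(k,\lambda,t)$ becomes $(k/2,\lambda/2,2t)$. Then $\beta$ is the mixture of the
${\sf B}(N/2,\NI/2+n)$ with weights $\pi_n(x_2/2)$, which is the distribution
found in~\cite[Sec.~4.2]{schur}.
\end{remark}

\section{Summary and Conclusions}

We have derived the exact {\sf ZF} {\sf SNR} m.g.f.\ for rank-$1$ Rician fading
from one column transformation, one reflection, and elementary facts about
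Gaussian, gamma, and beta variables. The reflection also explains the form of
the answer. It moves the LoS vector into the subspace being projected out, so
that the interferers' LoS power $x_2$ enters only through the term $Y$
in~\eqref{eq:ratio}. This is why the Poisson index in~\eqref{eq:main} shifts
$\NR$ but not $N$. The argument relies on all column means being parallel, and
we make no claim for LoS components of higher rank.

\appendix[Proof of Lemma~\ref{lem:gauss}]

In an orthonormal eigenbasis of $\mb P$, the coordinates $y_i\sim\CN(m_i,1)$ of
$\mb y$ are independent. The vector $\mb P\mb y$ depends on $k$ of them and
$(\mb I-\mb P)\mb y$ on the others, which proves independence. For $t<1$,
completing the square gives
\[
t|y|^2-|y-m_i|^2=-(1-t)\Big|y-\frac{m_i}{1-t}\Big|^2+\frac{t\,|m_i|^2}{1-t}.
\]
Exponentiating, dividing by $\pi$, and integrating over $y\in\mathbb C$ yields
\[
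\E\{e^{t|y_i|^2}\}=\frac{1}{1-t}\exp\Big(\frac{t\,|m_i|^2}{1-t}\Big).
\]
The product over the $k$ coordinates in the range of $\mb P$ is the first
expression in~\eqref{eq:gauss}. The second follows by writing
$\exp(\lambda t/(1-t))=e^{-\lambda}\exp(\lambda/(1-t))$ and expanding the last
exponential. It is the m.g.f.\ of the stated mixture, and an m.g.f.\ that is
finite near $0$ determines the distribution.

\begin{thebibliography}{99}

\bibitem{gore}
D.~A. Gore, R.~W. Heath, Jr., and A.~J. Paulraj, ``Transmit selection in spatial
multiplexing systems,'' \emph{IEEE Commun. Lett.}, vol.~6, no.~11,
pp.~491--493, 2002.

\bibitem{kiessling}
M.~Kiessling and J.~Speidel, ``Analytical performance of MIMO zero-forcing
receivers in correlated Rayleigh fading environments,'' in \emph{Proc. IEEE
SPAWC}, 2003.

\bibitem{rician_rayleigh}
C.~Siriteanu, S.~D. Blostein, A.~Takemura, H.~Shin, S.~Yousefi, and S.~Kuriki,
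``Exact MIMO zero-forcing detection analysis for transmit-correlated Rician
fading,'' \emph{IEEE Trans. Wireless Commun.}, vol.~13, no.~3, 2014;
arXiv:1307.2958.

\bibitem{source}
C.~Siriteanu, A.~Takemura, C.~Koutschan, S.~Kuriki, D.~St.~P. Richards, and
H.~Shin, ``Exact ZF analysis and computer-algebra-aided evaluation in rank-1 LoS
Rician fading,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, no.~8,
pp.~5245--5259, 2016; arXiv:1507.07056.

\bibitem{schur}
C.~Siriteanu, S.~Kuriki, D.~Richards, and A.~Takemura, ``Chi-square mixture
representations for the distribution of the scalar Schur complement in a
noncentral Wishart matrix,'' \emph{Statist. Probab. Lett.}, vol.~115, 2016;
arXiv:1512.08159.

\bibitem{anderson}
T.~W. Anderson, \emph{An Introduction to Multivariate Statistical Analysis},
3rd~ed. Wiley, 2003.

\bibitem{kelly}
E.~J. Kelly, ``Performance of an adaptive detection algorithm; rejection of
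unwanted signals,'' \emph{IEEE Trans. Aerosp. Electron. Syst.}, vol.~25, no.~2,
pp.~122--133, 1989.

\bibitem{hotelling}
H.~Hotelling, ``The generalization of Student's ratio,'' \emph{Ann. Math.
Statist.}, vol.~2, no.~3, pp.~360--378, 1931.

\bibitem{langsrud}
{\O}.~Langsrud, ``The geometrical interpretation of statistical tests in
multivariate linear regression,'' \emph{Statist. Papers}, vol.~45, no.~1,
pp.~111--122, 2004.

\bibitem{duality}
Z.~Zhang, P.~Ding, W.~Zhou, and C.~Shi, ``A duality of the $F$ distribution,''
arXiv:2610.28690, 2026.

\bibitem{wijsman}
R.~A. Wijsman, ``Random orthogonal transformations and their use in some
classical distribution problems in multivariate analysis,'' \emph{Ann. Math.
Statist.}, vol.~28, no.~2, pp.~415--423, 1957.

\end{thebibliography}

\end{document}
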